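# Distributed knowing how without unravelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that their system SDKH is sound and strongly complete for the logic of distributed knowing how. We give a short, self-contained proof of this theorem. One closure lemma handles all reasoning about strategies, for both soundness and completeness. The doubly unravelled canonical model is replaced by a model whose states consist of a maximal consistent set, some parity bits, and the name of one agent. The same construction also gives exponential-size models and decidability.

## 1. Introduction

Liu and Wang [7] introduced a logic with modalities $K_G$ for distributed knowledge and $Kh_G$ for distributed knowledge-how. Their main result is the following. All definitions are recalled in Section 2.

**Theorem** (Liu and Wang). *For every set of formulas $\Gamma$ and every formula $\varphi$, we have $\Gamma\vdash\varphi$ in SDKH if and only if $\Gamma\models\varphi$.*

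### Previous work

To my knowledge, the proof in [7] is the only one so far. For completeness it builds, following Naumov and Tao [8], a tree of sequences of maximal consistent sets that unravels both the epistemic relations and the action relations. Trees of paths also underlie the simplified completeness proofs of Wáng and Ågotnes [11] for distributed knowledge alone.

For soundness, the hard axiom is $Kh_GKh_G\varphi\to Kh_G\varphi$. Its validity is sketched in [7] by pruning and merging a well-ordered family of strategies. Fervari, Herzig, Li and Wang [3] carry out that argument in full for one agent. Li and Wang [6] give simpler proofs in a different setting, that of individual agents and finite models with perfect recall.

Wang and de Haan [12] show that on finite models $Kh_G$ is computed by a least fixed point, and use this for model checking. Both [7] and [12] leave the satisfiability problem for future work.

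### What is new

We prove the full theorem, with the same axioms and semantics, including infinite models and the empty group. The proof rests on three simplifications.

1. **Strategies are considered only once.** Lemma 1 characterises $Kh_G$ as a closure on arbitrary models. The composition axiom then takes one line, and no strategies are merged or transferred between groups. The truth lemma mentions neither strategies nor executions.
2. **Parity replaces the epistemic unravelling.** The truth value of each formula $K_G\varphi$ or $Kh_G\varphi$ is split into one bit for each member of $G$. Indistinguishability is equality of an agent's bits. So there is no transitivity to check, and no formulas have to be propagated along paths.
3. **One tag replaces the action unravelling.** Each state names an agent, and a group can move only to states that name one of its members. No normal form for nested joint actions is needed.

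Section 5, which the main proof does not use, derives the finite model property and decidability from the same construction.

### Sources of the ideas

Lemma 1 is the attractor argument for reachability games (see [4]), whose finite case for this logic is in [12]. The bits are ordinary XOR secret sharing. Their use here is a formula-by-formula variant of the copying method for intersection modalities, associated with Vakarelov [10] and used with symmetric differences by Balbiani [1]. Marked copies of maximal consistent sets occur for another knowing-how logic in [5]. From [3, 7] we keep the use of formulas as one-step actions. From [7] we also keep the aim of making joint actions inexecutable and the derivation in Lemma 2(b).

No result of these papers is assumed. We use only Lindenbaum's lemma and elementary facts about maximal consistent sets and S5 [2].

## 2. The logic

Fix a set $P$ of letters and a finite, nonempty, ordered set $I$ of agents. A *group* is any subset of $I$. Formulas are given by
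$$\varphi::=\top\mid p\mid\neg\varphi\mid(\varphi\wedge\varphi)\mid K_G\varphi\mid Kh_G\varphi\qquad(p\in P,\ G\subseteq I).$$

**Models.** A model consists of:

- a set $S$ of states and a valuation $V:P\to\mathcal P(S)$;
- an equivalence relation $\sim_i$ on $S$ for each agent $i$;
- a set $A_G$ of *atomic actions* for each group $G$, with $A_\emptyset=\emptyset$ and with $A_G\cap A_H=\emptyset$ whenever $G\subsetneq H$;
- a binary relation $\xrightarrow{a}$ on $S$ for each atomic action $a$.

Put $s\sim_Gt$ if $s\sim_it$ for all $i\in G$. The equivalence classes $[s]_G$ are called *$G$-classes*. In particular $[s]_\emptyset=S$.

The set $A_G^*$ of *distributed actions* of $G$ is defined recursively. It consists of the atomic actions in $A_H$ for $H\subseteq G$, together with the *joint actions* $\langle d_0,\dots,d_n\rangle$. Here $n\ge1$ and $d_k\in A^*_{G_k}$, where $G_0,\dots,G_n$ are pairwise disjoint nonempty subsets of $G$, listed in the order of their least members. The relation of a joint action is the intersection of the relations of its components. Directly from the definition, $A^*_\emptyset=\emptyset$, and $A_G^*\subseteq A_H^*$ when $G\subseteq H$.

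Write $d[C]$ for the set of $d$-successors of states in $C$. The action $d$ is *executable* on $C$ if every state of $C$ has a $d$-successor.

**Strategies.** A *$G$-strategy* $\sigma$ is a partial function that assigns to a $G$-class $C$ an action $\sigma(C)\in A_G^*$ executable on $C$. An *execution* is a finite or infinite sequence $C_0,C_1,\dots$ of $G$-classes in which each $C_{k+1}$ meets $\sigma(C_k)[C_k]$. It is *complete* if it is infinite or if $\sigma$ is undefined on its last class.

We say that $\sigma$ *reaches* $U\subseteq S$ *from* $C$ if every complete execution starting at $C$ is finite and ends in a class contained in $U$. Put
$$k_G(U)=\{s:[s]_G\subseteq U\},\qquad kh_G(U)=\{s:\text{some $G$-strategy reaches $U$ from }[s]_G\}.$$

**Truth.** The truth set $\|\varphi\|$ is defined by $\|p\|=V(p)$, the usual Boolean clauses, and
$$\|K_G\varphi\|=k_G(\|\varphi\|),\qquad\|Kh_G\varphi\|=kh_G(\|\varphi\|).$$
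We write $\Gamma\models\varphi$ if, in every model, $\varphi$ holds at each state where all of $\Gamma$ holds.

**The system SDKH.** The rules are modus ponens and necessitation for each $K_G$. The axioms are the propositional tautologies, the S5 axioms (distribution, T, 4, 5) for each $K_G$, and the following schemes.

| Name | Scheme |
|---|---|
| KMono | $K_G\varphi\to K_H\varphi$, for $G\subseteq H$ |
| KhMono | $Kh_G\varphi\to Kh_H\varphi$, for $G\subseteq H$ |
| KtoKh | $K_G\varphi\to Kh_G\varphi$ |
| EmpKhtoK | $Kh_\emptyset\varphi\to K_\emptyset\varphi$ |
| KhtoKKh | $Kh_G\varphi\to K_GKh_G\varphi$ |
| EmpMono | $K_\emptyset(\varphi\to\psi)\to K_\emptyset(Kh_G\varphi\to Kh_G\psi)$ |
| Khbot | $Kh_G\bot\to\bot$ |
| KhtoKhK | $Kh_G\varphi\to Kh_GK_G\varphi$ |
| KhKh | $Kh_GKh_G\varphi\to Kh_G\varphi$ |

As usual, $\Gamma\vdash\varphi$ means that $\bigwedge\Gamma_0\to\varphi$ is provable for some finite $\Gamma_0\subseteq\Gamma$.

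## 3. Knowing how is a closure

Call $Z\subseteq S$ *$G$-closed* if, for every $G$-class $C$ and every $d\in A_G^*$ executable on $C$,
$$d[C]\subseteq Z\quad\text{implies}\quad C\subseteq Z.$$

**Lemma 1.** *In every model, $kh_G(U)$ is the least $G$-closed set containing $k_G(U)$.*

*Proof.* Start with $k_G(U)$, which is a union of $G$-classes. While the current set is not $G$-closed, choose a class $C$ and an action $d_C$ that witness this, and add $C$ to the set. Take unions at limit stages. Each step adds a new class, so the process stops, at a $G$-closed set $Z_*$.

Let $\sigma$ be the strategy $C\mapsto d_C$, defined only on the added classes. From an added class, $\sigma$ leads only to classes that were added earlier or are contained in $U$. There is no infinite descending sequence of ordinals, so $\sigma$ reaches $U$ from every class in $Z_*$. Hence $Z_*\subseteq kh_G(U)$.

It remains to show that $kh_G(U)\subseteq Z$ for every $G$-closed $Z\supseteq k_G(U)$, including $Z_*$. Let $C\not\subseteq Z$ be a $G$-class and let $\tau$ be any $G$-strategy. If $\tau(C)$ is defined, then $\tau(C)[C]\not\subseteq Z$, so $\tau$ can lead from $C$ to a class that is again not contained in $Z$. Continue for as long as $\tau$ is defined. This gives a complete execution from $C$ with no class contained in $Z$, and hence with none contained in $U$. So $\tau$ does not reach $U$ from $C$. ∎

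**Proof of soundness.** The rules, the S5 axioms and KMono are sound because each $\sim_G$ is an equivalence relation and shrinks as $G$ grows.

Three axioms follow directly from the definition of $kh_G$.

- *KhtoKKh.* The set $kh_G(U)$ is a union of $G$-classes.
- *EmpMono.* The operator $kh_G$ is monotone, and $K_\emptyset$ is the universal modality.
- *KhtoKhK.* A $G$-class contained in $U$ is contained in $k_G(U)$.

The other five follow from Lemma 1.

- *KtoKh.* We have $k_G(U)\subseteq kh_G(U)$.
- *KhKh.* The set $Z=kh_G(U)$ is $G$-closed and contains $k_G(Z)$, so $kh_G(Z)\subseteq Z$.
- *Khbot.* The set $k_G(\emptyset)=\emptyset$ is $G$-closed, since $d[C]\ne\emptyset$ when $d$ is executable on a class $C$.
- *EmpKhtoK.* Every set is $\emptyset$-closed, since $A^*_\emptyset=\emptyset$.
- *KhMono.* Let $G\subseteq H$. Each $G$-class is a union of $H$-classes and $A_G^*\subseteq A_H^*$, so $H$-closed sets are $G$-closed. Thus $kh_H(U)$ is $G$-closed. It contains $k_H(U)\supseteq k_G(U)$, so it contains $kh_G(U)$. ∎

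## 4. Completeness

### Witnesses

A *$G$-formula* is a formula of the form $K_G\varphi$ or $Kh_G\varphi$. For sets of formulas $X$ and $Y$, write $X\approx_GY$ if they contain the same $H$-formulas for every $H\subseteq G$.

Fix a maximal consistent set $X_0$. Let $W$ be the set of all maximal consistent sets $X$ with $X\approx_\emptyset X_0$.

**Lemma 2.** *Let $X\in W$.*

*(a) If $K_G\varphi\notin X$, then some $Y\in W$ has $Y\approx_GX$ and $\varphi\notin Y$.*

*(b) If $H\subseteq G$, $Kh_H\psi\in X$ and $Kh_G\varphi\notin X$, then some $Y\in W$ has $K_H\psi\in Y$ and $Kh_G\varphi\notin Y$.*

*(c) If $Kh_G\psi\in X$, then some $Y\in W$ has $K_G\psi\in Y$.*

*Proof.* (a) The set $\{\theta:K_G\theta\in X\}\cup\{\neg\varphi\}$ is consistent, since otherwise necessitation and distribution would put $K_G\varphi$ in $X$. Extend it to a maximal consistent set $Y$.

Let $\chi$ be an $H$-formula with $H\subseteq G$. Axiom 4 or KhtoKKh, together with KMono and T, gives $\vdash\chi\leftrightarrow K_G\chi$. Axiom 5 then gives $\vdash\neg\chi\to K_G\neg\chi$. So whichever of $\chi$ and $\neg\chi$ belongs to $X$ also belongs to $Y$. Hence $Y\approx_GX$, and in particular $Y\in W$.

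(b) Suppose there is no such $Y$. Then $K_H\psi\to Kh_G\varphi$ belongs to every member of $W$, so $K_\emptyset(K_H\psi\to Kh_G\varphi)\in X$ by (a). Starting from $Kh_H\psi\in X$, apply in turn KhtoKhK, EmpMono with T, KhMono and KhKh. We find that $X$ contains
$$Kh_HK_H\psi,\qquad Kh_HKh_G\varphi,\qquad Kh_GKh_G\varphi,\qquad Kh_G\varphi.$$
The last of these contradicts the hypothesis.

(c) By Khbot, $Kh_G\bot\notin X$. Apply (b) with $H=G$ and $\varphi=\bot$. ∎

### The model

Each member of $G$ will hold one bit for each $G$-formula, and the parity of these bits will be the formula's truth value. The whole of $G$ can therefore recover that value, while any single member can change it without the others noticing.

A *state* is a triple $s=(X_s,v_s,j_s)$. Here $X_s\in W$, the *tag* $j_s$ is an agent, and $v_s$ assigns to each $G$-formula $\chi$ with $G\neq\emptyset$ a set $v_s(\chi)\subseteq G$, subject to
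$$\chi\in X_s\iff v_s(\chi)\text{ has an odd number of elements}.\tag{1}$$
Let $S$ be the set of all states. Every pair $(X,j)\in W\times I$ occurs in some state, because a nonempty group has subsets of both parities. Define the rest of the model as follows.

- $V(p)=\{s:p\in X_s\}$.
- $s\sim_it$ if and only if $v_s(\chi)\cap\{i\}=v_t(\chi)\cap\{i\}$ for all $\chi$.
- $A_\emptyset=\emptyset$. For $G\ne\emptyset$, the set $A_G$ consists of the formulas $Kh_G\psi$.
- For an atomic action $a=Kh_G\psi$,
$$s\xrightarrow{a}t\iff Kh_G\psi\in X_s,\quad K_G\psi\in X_t\quad\text{and}\quad j_t\in G.$$

Each $\sim_i$ is an equivalence relation and the sets $A_G$ are pairwise disjoint, so this is a model.

If $d\in A_G^*$, then every $d$-successor has its tag in $G$. This holds for atomic actions by definition, and it passes from components to joint actions. A joint action has two components that belong to disjoint groups. Therefore
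$$\text{joint actions have no transitions.}\tag{2}$$

**Lemma 3.** *For every state $s$ and group $G$, we have $\{X_t:t\in[s]_G\}=\{Y\in W:Y\approx_GX_s\}$.*

*Proof.* Let $t\sim_Gs$, and let $\chi$ be an $H$-formula with $H\subseteq G$. If $H\ne\emptyset$, then $v_t(\chi)=v_s(\chi)$, so $X_t$ and $X_s$ agree on $\chi$ by (1). If $H=\emptyset$, they agree on $\chi$ because both belong to $W$.

Conversely, let $Y\in W$ with $Y\approx_GX_s$. If $Y$ and $X_s$ disagree on an $H$-formula $\chi$, then $H\not\subseteq G$. For each such $\chi$, change the parity of $v_s(\chi)$ by adding or removing the least agent of $H\setminus G$. Call the resulting function $v$. Then $t=(Y,v,j_s)$ satisfies (1). No agent of $G$ was affected, so $t\sim_Gs$. ∎

### The truth lemma

Write $|\varphi|=\{s\in S:\varphi\in X_s\}$. Lemma 3 gives
$$k_G(|\varphi|)=|K_G\varphi|.\tag{3}$$
Indeed, if $K_G\varphi\in X_s$, then every $t\in[s]_G$ has $K_G\varphi\in X_t$, and hence $\varphi\in X_t$ by T. If $K_G\varphi\notin X_s$, then by Lemma 2(a) some $t\in[s]_G$ has $\varphi\notin X_t$.

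**Lemma 4.** *For every formula $\varphi$, we have $\|\varphi\|=|\varphi|$.*

*Proof.* We use induction on formulas. The atomic and Boolean cases are immediate, and (3) settles $K_G\varphi$. For $Kh_G\varphi$, by Lemma 1 and (3) it suffices to show that $|Kh_G\varphi|$ is the least $G$-closed set containing $|K_G\varphi|$. It contains $|K_G\varphi|$ by KtoKh.

*It is $G$-closed.* Let $d\in A_G^*$ be executable on a $G$-class $C$, and suppose that some $s\in C$ has $Kh_G\varphi\notin X_s$. Since $s$ has a $d$-successor, (2) shows that $d$ is atomic. So $d=Kh_H\psi$ with $\emptyset\ne H\subseteq G$ and $Kh_H\psi\in X_s$. Take $Y$ from Lemma 2(b), and take a state $t$ with $X_t=Y$ and $j_t\in H$. Then $s\xrightarrow{d}t$ and $Kh_G\varphi\notin X_t$. Hence $d[C]\not\subseteq|Kh_G\varphi|$.

*It is least.* Let $Z\supseteq|K_G\varphi|$ be $G$-closed, and let $Kh_G\varphi\in X_s$. By Lemma 2(c), some $Y\in W$ contains $K_G\varphi$. If $G=\emptyset$, then $X_s\approx_\emptyset Y$ gives $K_G\varphi\in X_s$, so $s\in Z$.

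If $G\ne\emptyset$, let $a$ be the action $Kh_G\varphi$, and take a state $t$ with $X_t=Y$ and $j_t\in G$. By Lemma 3, every $u\in[s]_G$ has $Kh_G\varphi\in X_u$, and so $u\xrightarrow{a}t$. Thus $a$ is executable on $[s]_G$. All $a$-successors lie in $|K_G\varphi|\subseteq Z$, so $s\in Z$. ∎

**Proof of strong completeness.** Suppose that $\Gamma\nvdash\varphi$. Choose the maximal consistent set $X_0$ to contain $\Gamma\cup\{\neg\varphi\}$, and take a state $s$ with $X_s=X_0$. By Lemma 4, all of $\Gamma$ holds at $s$ and $\varphi$ fails there. Hence $\Gamma\not\models\varphi$. This finishes the proof of the Theorem. ∎

**Remark.** The completeness proof never uses the axiom EmpKhtoK. Since that axiom is valid, it is derivable from the others.

## 5. A by-product: small models and decidability

In measuring the length of a formula, we write each group as the list of its members.

**Corollary.** *A satisfiable formula of length $n$ has a model with at most $|I|\cdot2^{4n}$ states and at most $n$ atomic actions. Satisfiability is decidable in deterministic time $2^{O(n)}$.*

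*Proof.* Let $\alpha$ have length $n$. Let $\Sigma$ consist of the subformulas of $\alpha$, together with $K_G\psi$ for each subformula $Kh_G\psi$. Then $\Sigma$ is closed under subformulas and has at most $2n$ members.

A *type* is a set $X\subseteq\Sigma$ that obeys each of the following conditions whenever the formulas in it belong to $\Sigma$:

- the Boolean truth conditions for $\top$, $\neg$ and $\wedge$;
- if $K_G\psi\in X$, then $\psi\in X$;
- if $K_G\psi\in X$, then $Kh_G\psi\in X$.

Call a set $W$ of types *good* if its members are pairwise $\approx_\emptyset$-related and satisfy (a)–(c) of Lemma 2 whenever the formulas in the hypotheses belong to $\Sigma$. We claim that $\alpha$ is satisfiable if and only if it belongs to a member of some good set.

If $\alpha$ is satisfiable, it is consistent by soundness. Choose $X_0\ni\alpha$ in Section 4, and intersect every member of the resulting $W$ with $\Sigma$. By Lemma 2, this gives a good set.

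Conversely, the conditions defining a good set are the only properties of $W$ used after Lemma 2. So we may build the model of Section 4 from any good set, with bits and actions only for formulas in $\Sigma$. The proofs of Lemmas 3 and 4 apply unchanged to formulas in $\Sigma$. This proves the claim.

The model just built has at most $n$ atomic actions. A state has at most $2^{2n}$ choices for $X_s$ and $|I|$ choices for $j_s$. It has at most $2^{2n}$ choices for $v_s$, because the sizes of the groups heading the modal formulas of $\Sigma$ sum to at most $2n$. This gives the size bound.

To decide satisfiability, we use elimination of types in the manner of Pratt [9]. Within each $\approx_\emptyset$-class of types, repeatedly delete any type for which a witness required by (a), (b) or (c) is missing from the remaining types of that class. No member of a good subset is ever deleted, and what remains of each class is good. So $\alpha$ is satisfiable exactly when it belongs to a surviving type. There are at most $2^{2n}$ deletions, and each can be found in time $2^{O(n)}$. ∎
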